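\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Strongly perfect fork-free graphs,\\ and a dichotomy for one excluded induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang proved that a claw-free graph is strongly perfect if and only if it contains no odd hole, antihole of length at least six, odd prism, handcuff or eye mask. Chudnovsky and Dibek gave a shorter proof, with prescribed vertices in the strong stable set. We extend both theorems to fork-free graphs. We then determine all graphs $H$ that can replace the claw in Wang's theorem: they are exactly the induced subgraphs of the fork, $P_2+P_3$, $P_5$ and the bull. In particular, the fork is the only graph properly containing the claw for which the theorem remains true.
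\end{abstract}

\section{Introduction}

Graphs are finite, simple and non-null. ``Contains'' and ``$H$-free'' refer to induced subgraphs. We write $P_n$ for the $n$-vertex path and $+$ for disjoint union. The \emph{claw} is $K_{1,3}$. The \emph{fork} (or chair) is the claw with one edge subdivided once. The \emph{bull} is a triangle with one pendant vertex attached at each of two of its vertices. A \emph{hole} is an induced cycle of length at least four, and an \emph{antihole} is an induced subgraph that is the complement of such a cycle. A hole or antihole is \emph{long} if it has at least five vertices.

A stable set is \emph{strong} if it meets every maximal clique. A graph is \emph{strongly perfect} if every induced subgraph has a strong stable set~\cite{BD}. Following~\cite{CD}, a graph is \emph{innocent} if it contains no odd hole, no antihole of length at least six, and none of the following graphs, each of which has only the edges described.
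\begin{itemize}
\item An \emph{odd prism}: two disjoint triangles joined by three disjoint paths of odd length.
\item A \emph{handcuff}: two even holes and a path of odd length, pairwise disjoint, where one end of the path is adjacent to both ends of an edge of the first hole, and the other end is adjacent to both ends of an edge of the second.
\item An \emph{eye mask}: two disjoint even holes, with all four edges between the ends of an edge of one and the ends of an edge of the other.
\end{itemize}
None of the excluded graphs has a strong stable set, so every strongly perfect graph is innocent.

\subsection*{Previous results}

Wang~\cite{W} proved the converse for claw-free graphs, confirming a conjecture of Ravindra~\cite{R}. Chudnovsky and Dibek~\cite{CD} gave a shorter proof of a version with prescribed vertices, which needs the following terms.

A \emph{clown} consists of an even hole and one more vertex, its \emph{hat}, with exactly two neighbours in the hole, these being consecutive. A vertex $v$ is \emph{safe} if its neighbourhood is a clique and, for every clown $D$ with hat $h$, every induced path $P$ from $v$ to $h$ with no edges between $P-h$ and $D-h$ has odd length. In particular, a safe vertex is not a hat. A set is \emph{consistent} if every induced path between two of its vertices has even length. Both properties pass to induced subgraphs.

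\begin{known}[{\cite[Theorem 2.3]{CD}}]\label{CD}
If $G$ is claw-free and innocent, and $Z$ is a (possibly empty) consistent set of safe vertices, then $G$ has a strong stable set containing $Z$.
\end{known}

The claw is also known to be replaceable by $P_5$ or by the bull in Wang's theorem. Hayward~\cite{H1} proved that $P_5$-free graphs with no long antihole are perfectly orderable. De Figueiredo, Maffray and Porto~\cite{FMP} together with Hayward~\cite{H2} proved the same for bull-free graphs with no odd hole and no long antihole. Perfectly orderable graphs are strongly perfect~\cite{Ch}, which gives the following.

\begin{known}\label{Hay}
Every innocent graph that is $P_5$-free or bull-free is strongly perfect.
\end{known}

Neither of these two classes contains the claw-free graphs. For general graphs innocence is not sufficient, and no characterization by forbidden induced subgraphs is known; see~\cite{CDS}.

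\subsection*{New results}

\begin{theorem}\label{fork}
If $G$ is fork-free and innocent, and $Z$ is a consistent set of safe vertices, then $G$ has a strong stable set containing $Z$. In particular, a fork-free graph is strongly perfect if and only if it is innocent.
\end{theorem}

\begin{theorem}\label{p2p3}
A $(P_2+P_3)$-free graph is strongly perfect if and only if it has no long antihole.
\end{theorem}

\begin{theorem}\label{dich}
For a graph $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] An $H$-free graph is strongly perfect if and only if it is innocent.
\item[(ii)] $H$ is an induced subgraph of the fork, $P_2+P_3$, $P_5$ or the bull.
\end{enumerate}
\end{theorem}

Every claw-free graph is fork-free, so Theorem~\ref{fork} extends Theorem~\ref{CD}. Since $P_2+P_3$, $P_5$ and the bull are claw-free, Theorem~\ref{dich} shows that no other graph properly containing the claw gives such an extension.

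Theorem~\ref{fork} is the main work, and we prove it by reduction to Theorems~\ref{CD} and~\ref{p2p3}. Theorem~\ref{p2p3} is a short deduction from a decomposition theorem of Brandst\"adt, Giakoumakis and Maffray~\cite{BGM}. The necessity of (ii) in Theorem~\ref{dich} uses a ten-vertex graph constructed in Section~\ref{sec:dich}.

Other theorems have been extended from claw-free to fork-free graphs, on perfection~\cite{S}, maximum weight stable sets~\cite{LM} and perfect divisibility~\cite{LSWWZ}. Like Lozin and Milani\v c~\cite{LM}, we study how a claw can lie in a prime fork-free graph.

\section{Preliminaries}

We write $u\sim v$ for adjacency. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present. The \emph{join} of two disjoint graphs makes them complete to each other.

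A vertex outside $M$ is \emph{mixed} on $M$ if it is neither complete nor anticomplete to $M$. A \emph{module} is a set on which no vertex is mixed. A graph $G$ is \emph{prime} if it has no module $M$ with $1<|M|<|V(G)|$. The complement of a prime graph is prime. A prime graph with at least three vertices is connected, and no two of its vertices have the same neighbourhood.

We mostly work in the complement $F=\overline G$. Strong stable sets of $G$ are the \emph{strong cliques} of $F$, that is, the cliques meeting every maximal stable set. A stable set $I$ \emph{blocks} a clique $K$ if every vertex of $K$ has a neighbour in $I$. Such a set, and every stable set containing it, is disjoint from $K$. Conversely, a maximal stable set disjoint from $K$ blocks $K$. Hence
\[
\text{a clique is strong if and only if no stable set blocks it.}
\]
In particular, strong cliques are maximal cliques.

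Besides Theorems~\ref{CD} and~\ref{Hay}, we use three published results. The first is the Strong Perfect Graph Theorem~\cite{CRST}: a graph with no odd hole and no odd antihole is perfect. For the second, call an edge $uv$ of a bipartite graph \emph{bisimplicial} if $N(u)$ is complete to $N(v)$.

\begin{known}[Golumbic and Goss~\cite{GG}]\label{GG}
A bipartite graph with at least one edge and no long hole has a bisimplicial edge.
\end{known}

For the third, a \emph{clique cutset} is a possibly empty clique whose deletion leaves a disconnected graph. A \emph{matched cobipartite graph} consists of two disjoint cliques of equal size, the edges between them forming a perfect matching. The complement of $P_2+P_3$ is called the \emph{paraglider}.

\begin{known}[Brandst\"adt, Giakoumakis and Maffray~\cite{BGM}]\label{BGM}
A graph with no long hole, no paraglider and no clique cutset is complete multipartite, or is the join of a possibly empty clique with a bipartite graph or with a matched cobipartite graph.
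\end{known}

\section{Excluding $P_2+P_3$}

The next proof uses a standard maximality argument from the theory of weakly chordal graphs; compare the handles of~\cite{H1}.

\begin{lemma}\label{avoid}
Let $B$ be a bipartite graph with no long hole, and let $K$ be a clique such that $B-K$ has an edge. Then $B$ has a bisimplicial edge with neither end in $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{GG} we may assume $K\ne\emptyset$. Add a disjoint copy $K'$ of the clique $K$, and join each vertex of $K$ to its copy. This adds a pendant vertex or glues a four-cycle along an edge, so the new graph $B'$ is bipartite with no long hole. Also $B'-N[K']=B-K$. Choose a maximal connected set $X\supseteq K'$ such that $D=B'-N[X]$ has an edge. By maximality, each vertex of $N(X)$ is adjacent to an end of every edge of $D$.

Let $uv$ be a bisimplicial edge of $D$, and let $u'\sim u$ and $v'\sim v$ in $B'$. Neither $u'$ nor $v'$ lies in $X$. We show that $u'\sim v'$. This is clear if both lie in $D$. If exactly one lies in $D$, say $v'$, then $u'$ is adjacent to an end of $vv'$, and this end is $v'$ because $B'$ is bipartite. If both lie in $N(X)$ and are nonadjacent, then an induced path between them with interior in $X$ forms a long hole with $u$ and $v$. Thus $uv$ is bisimplicial in $B'$, and hence in $B$.
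\end{proof}

\begin{proof}[Proof of Theorem~\ref{p2p3}]
Long antiholes are not strongly perfect. For the converse, it suffices to find a strong clique in every graph $F$ with no long hole and no paraglider.

Choose a minimal nonempty set $C\subseteq V(F)$ such that $K=N(C)$ is a possibly empty clique, and put $J=F[C\cup K]$. Suppose $K'$ is a clique cutset of $J$. Some component $C'$ of $J-K'$ is disjoint from $K$, and $N(C')\subseteq K'$. By minimality $C'=C$, so $K\subseteq K'$ and $J-K'$ is connected, a contradiction. Thus Theorem~\ref{BGM} applies to $J$. Note that all neighbours of vertices of $C$ lie in $J$.

Suppose $J$ is complete multipartite. Form a clique $Q$ by taking one vertex from each part, in $C$ whenever possible. If $I$ blocks $Q$, then $I$ contains a vertex $s$ of $J$, because $Q$ meets $C$. Let $q$ be the vertex of $Q$ in the part of $s$. This part has at least two vertices, at most one of them in $K$, so $q\in C$. Every neighbour of $q$ is therefore adjacent to $s$, so $q$ has no neighbour in $I$. Hence $Q$ is strong. From now on assume that $J$ is not complete multipartite.

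Suppose $J$ is the join of a clique $U$ and a bipartite graph $B$. Then $B$ has no clique cutset and has at least four vertices, so $B-K$ has an edge. By Lemma~\ref{avoid}, $B$ has a bisimplicial edge $uv$ with $u,v\in C$. A set blocking $U\cup\{u,v\}$ would contain neighbours of $u$ and of $v$ in $B$, and these are adjacent. So this clique is strong.

Finally, suppose $J$ is the join of a clique $U$ and a matched cobipartite graph. The two cliques of the latter have size at least three, and one of them, say $A$, has at most one vertex in $K$. Take two vertices of $A\cap C$. Each has exactly one neighbour outside $A\cup U$, and these two neighbours are adjacent. So $A\cup U$ is strong.
\end{proof}

\section{Claws in prime fork-free graphs}

\begin{lemma}\label{big}
Let $G$ be prime and fork-free, and let $S$ be a maximal stable set with $|S|\ge4$. If some vertex has at least three neighbours in $S$, then every vertex outside $S$ has at least $|S|-1$ neighbours in $S$.
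\end{lemma}

\begin{proof}
The \emph{trace} of $v\in V(G)$ is the nonempty set $\tau(v)=N[v]\cap S$.

\medskip\noindent
(1) \emph{If $|\tau(u)\setminus\tau(v)|\ge2$, then either $u\sim v$ and $\tau(v)\subseteq\tau(u)$, or $u\not\sim v$ and $\tau(u)\cap\tau(v)=\emptyset$.}

\smallskip
Here $u\notin S$, and the claim is clear if $v\in S$. Otherwise take distinct $s,s'\in\tau(u)\setminus\tau(v)$. If $u\sim v$ and $t\in\tau(v)\setminus\tau(u)$, or if $u\not\sim v$ and $t\in\tau(u)\cap\tau(v)$, then $\{u,s,s',v,t\}$ induces a fork. This proves (1).

\medskip
By (1), if adjacent vertices have disjoint traces, then these traces are singletons $\{s\}$ and $\{t\}$. In that case call $\{s,t\}$ a \emph{link}. Let $\mathcal E$ be the family of all links and all traces of size at least two. Two sets \emph{overlap} if they intersect and neither contains the other.

\medskip\noindent
(2) \emph{If $E,E'\in\mathcal E$ overlap, then $|E\setminus E'|=|E'\setminus E|=1$.}

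\smallskip
For two traces this follows from (1), and for two sets of size two it is clear. In the remaining case there are adjacent $u,v$ with traces $\{s\},\{t\}$, and a vertex $x$ with $|\tau(x)|\ge3$, $s\in\tau(x)$ and $t\notin\tau(x)$. By (1), $x\sim u$ and $x\not\sim v$. Then $x,u,v$ and two vertices of $\tau(x)\setminus\{s\}$ induce a fork. This proves (2).

\medskip\noindent
(3) \emph{Every $C\subseteq S$ with $2\le|C|<|S|$ overlaps a member of $\mathcal E$.}

\smallskip
Suppose not, and let $U=\{v:\tau(v)\subseteq C\}$. Starting from $C$, repeatedly add a vertex of $U$ that is mixed on the current set, and let $M$ be the final set. Every intermediate set is connected in $\overline G$. We show that $M$ is a module, contrary to primality.

No vertex of $U$ is mixed on $M$, so let $x\notin U$. Its trace is disjoint from $C$ or properly contains $C$. In the first case $x$ is anticomplete to $U$, since no link overlaps $C$. In the second case choose $s\in\tau(x)\setminus C$; it is anticomplete to $U$. If $x$ is not complete to $M$, let $v$ be the first added vertex nonadjacent to $x$. The preceding set is complete to $x$ and connected in $\overline G$, and $v$ is mixed on it. It therefore contains nonadjacent $p,q$ with $v\sim p$ and $v\not\sim q$. Now $\{x,s,q,p,v\}$ induces a fork. This proves (3).

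\medskip
By (3), the minimum size $p$ of a member of $\mathcal E$ is less than $|S|$. Form a graph on $\mathcal E$ by joining overlapping sets, and let $\mathcal P$ be a component containing a set of size $p$. By (2), all members of $\mathcal P$ have size $p$. A set $E\in\mathcal E\setminus\mathcal P$ contains every member of $\mathcal P$ that it meets. By connectivity, $E$ contains $\bigcup\mathcal P$ or is disjoint from it. So no member of $\mathcal E$ overlaps $\bigcup\mathcal P$. By (3) we get $\bigcup\mathcal P=S$, and hence $\mathcal E\subseteq\mathcal P\cup\{S\}$.

Suppose $p=2$. By hypothesis some vertex then has trace $S$. Since $|S|\ge4$, (1) shows that the set of vertices with trace $S$ is complete to the rest of $G$. This is impossible because $\overline G$ is connected. Thus $p\ge3$, and there are no links.

If two distinct members of $\mathcal P$ overlap a third, then they intersect, because $2(p-1)>p$, and so they overlap. Consequently every two members of $\mathcal P$ overlap. Take distinct $E_1,E_2\in\mathcal P$, and put $C=E_1\cap E_2$ and $R=E_1\cup E_2$. By (2), a member of $\mathcal P$ that misses some $c\in C$ equals $R\setminus\{c\}$. By (3) such a member $E_3$ exists. A member not contained in $R$ would thus be $C\cup\{t\}$ with $t\notin R$, and would miss two elements of $E_3$, contrary to (2). Therefore $R=S$ and $p=|S|-1$.

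Every trace now has size one or at least $|S|-1\ge3$. For $s\in S$, the set $\{v:\tau(v)=\{s\}\}$ is a module, by (1) and the absence of links. Hence it equals $\{s\}$, and the lemma follows.
\end{proof}

We now pass to the complement $F$ of a fork-free graph. A triangle is \emph{dominating} if every vertex of $F$ has a neighbour in it. Thus the non-dominating triangles of $F$ are the sets of leaves of claws of $\overline F$. If $abc$ and $a'bc$ are distinct triangles with $a\not\sim a'$, we say that they differ by a \emph{flip}. Their union is a \emph{diamond}.
\begin{equation}\tag{$*$}\label{flip}
\text{If two triangles differ by a flip, a vertex with a neighbour in one has a neighbour in the other.}
\end{equation}
Indeed, a vertex violating this forms a fork in $\overline F$ with the four vertices of the diamond.

A clique $Q$ is \emph{solitary} if $|Q|\ge3$ and every vertex outside $Q$ has at most one neighbour in $Q$. A triangle with two vertices in $Q$ lies in $Q$, and a triangle in $Q$ has no flip.

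A \emph{frame} is a nonempty set $W$, partitioned into stable sets $W_1,W_2,W_3$, such that:
\begin{enumerate}
\item[(F1)] every vertex of $W$ lies in a triangle of $F[W]$;
\item[(F2)] every vertex of $W$ has a neighbour in every triangle of $F[W]$;
\item[(F3)] for each $v\notin W$, the set $N(v)\cap W$ is one of $\emptyset,W_1,W_2,W_3$, and it is empty for some $v\notin W$.
\end{enumerate}
A frame with three vertices is a solitary clique.

\begin{lemma}\label{structure}
Let $F$ be prime and perfect, with $\overline F$ fork-free. Then every non-dominating triangle $T$ of $F$ lies in a solitary clique or in a frame.
\end{lemma}

\begin{proof}
By Lemma~\ref{big}, a maximal clique of size at least four that contains a non-dominating triangle is solitary.

Let $\mathcal T$ be the family of triangles obtainable from $T$ by sequences of flips, and let $W$ be their union. By \eqref{flip}, a vertex with a neighbour in one member of $\mathcal T$ has a neighbour in every member. In particular, this holds for every vertex of $W$. It also follows that some vertex is anticomplete to $W$, so all triangles in $W$ are non-dominating.

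If a member of $\mathcal T$ lies in a clique of size four, then it lies in a solitary clique and has no flip. Then $\mathcal T=\{T\}$ and we are done. Assume that no member of $\mathcal T$ lies in a clique of size four.

We claim that $F[W]$ has no clique of size four. Otherwise there is a solitary clique $Q$ with $|Q\cap W|\ge4$. No member of $\mathcal T$ lies in $Q$, so each has at most one vertex in $Q$. Each also meets $Q$, because three vertices outside $Q$ have at most three neighbours in $Q$ in total. A flip exchanges nonadjacent vertices, so all members of $\mathcal T$ meet $Q$ in the same vertex. This contradicts $|Q\cap W|\ge4$.

Since $F$ is perfect, $F[W]$ has a colouring with three colour classes $W_1,W_2,W_3$. Property (F1) is clear. Let $v\notin W$ have a neighbour in $W$. It has exactly one neighbour in each member of $\mathcal T$: exactly two would give a flip and put $v$ in $W$, and three would give a clique of size four. The two vertices exchanged by a flip have the same colour, so the colour of this neighbour is the same for all members of $\mathcal T$. This proves (F3).

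For (F2), suppose $a'\in W$ has no neighbour in a triangle $abc$ of $F[W]$. We may assume $a,a'\in W_1$, $b\in W_2$ and $c\in W_3$. Choose $a'b'c'\in\mathcal T$ with $b'\in W_2$ and $c'\in W_3$. Each of $a,b,c$ has a neighbour in this triangle. So $b\sim c'$, $c\sim b'$, and by symmetry we may assume $a\sim b'$. Then $abc$ and $ab'c$ differ by a flip, and $a'$ violates \eqref{flip}.
\end{proof}

\section{Frames and strong cliques}

In this section $F$ has no long hole and $W$ is a frame of $F$. Let $Y_i$ be the set of vertices $v\notin W$ with $N(v)\cap W=W_i$. A \emph{transversal} is a stable set consisting of one vertex from each $Y_i$. A \emph{rainbow triple} is a stable set consisting of one vertex from each $W_i$.

\begin{lemma}\label{frames}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[(a)] If there is an edge between $Y_i$ and $Y_j$, then $W_i$ is complete to $W_j$.
\item[(b)] Suppose $Y_i\neq\emptyset$, and let $bc$ be an edge between $W_j$ and $W_k$. If $a,a'\in W_i$, $a\sim b$ and $a'\sim c$, then $a\sim c$ or $a'\sim b$. In particular, $bc$ lies in a triangle of $F[W]$.
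\item[(c)] If there is a transversal, then the neighbourhoods of the vertices of $W_i$ form a chain under inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y_i\in Y_i$ and $y_j\in Y_j$ be adjacent, and suppose $a\in W_i$ and $b\in W_j$ are not. Take a triangle of $F[W]$ containing $a$, and let $c$ be its vertex in $W_k$. By (F2), $b\sim c$. Then $y_i,a,c,b,y_j$ is a long hole.

(b) Otherwise $y,a,b,c,a'$ is a long hole for any $y\in Y_i$. The last assertion follows because $b$ and $c$ have neighbours in $W_i$ by (F1).

(c) Let $\{y_1,y_2,y_3\}$ be a transversal, with $y_\ell\in Y_\ell$. Suppose $a,a'\in W_i$, $b\in N(a)\setminus N(a')$ and $c\in N(a')\setminus N(a)$. By (F3), $b,c\in W$, and we may assume $b\in W_j$. If $c\in W_j$, then $y_i,a,b,y_j,c,a'$ is a long hole. So $c\in W_k$. By (b), the edge $ab$ lies in a triangle of $F[W]$. By (F2), $c$ has a neighbour in this triangle, and it must be $b$. The edge $bc$ now contradicts (b).
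\end{proof}

\begin{lemma}\label{notrans}
Suppose that $W$ has no transversal.
\begin{enumerate}
\item[(a)] Every strong clique $T$ of $F[W]$ is a triangle. If $T$ is not strong in $F$, then for some $i$ with $Y_i\ne\emptyset$, the vertex of $T$ in $W_i$ belongs to a rainbow triple.
\item[(b)] If $F$ is prime and there is a rainbow triple, then $F$ has a strong clique.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F1), each $W_i$ is a maximal stable set of $F[W]$. So $T=\{w_1,w_2,w_3\}$ with $w_i\in W_i$. Suppose $I$ blocks $T$ in $F$, and let $p_i\in I$ be a neighbour of $w_i$. The $p_i$ do not all lie in $W$, so we may assume $p_1\in Y_1$. Then $I\cap W_1=\emptyset$, and hence $p_2\in W_3\cup Y_2$ and $p_3\in W_2\cup Y_3$. Since $I$ is stable and there is no transversal, $p_2\in W_3$ and $p_3\in W_2$. The set $\{p_2,p_3\}\subseteq W$ does not block $T$, so $\{w_1,p_2,p_3\}$ is a rainbow triple.

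(b) Let $\{a,b,c\}$ be a rainbow triple, with $a\in W_1$, $b\in W_2$ and $c\in W_3$. By Lemma~\ref{frames}(a) the sets $Y_i$ are pairwise anticomplete. As there is no transversal, one of them is empty. As $F$ is connected, one is nonempty. Assume $Y_1\ne\emptyset$ and $Y_3=\emptyset$. Using only $Y_1\neq\emptyset$, we first show:
\begin{quote}
Exactly one vertex $a^*\in W_1$ has a neighbour in $\{b,c\}$, and $a^*$ is complete to $W_2\cup W_3$.
\end{quote}
Such a vertex exists by (F1). Let $a'$ be any such vertex, say $a'\sim c$, and let $v\in W_2$ be any neighbour of $c$. By Lemma~\ref{frames}(b), $vc$ lies in a triangle of $F[W]$, so $a\sim v$ by (F2). Since $a\not\sim c$, Lemma~\ref{frames}(b) gives $a'\sim v$. By (F1) at least one such $v$ exists. Applying (F2) to the triangle $a'vc$ shows that $a'$ is also adjacent to every non-neighbour of $c$ in $W_2$. So $a'$ is complete to $W_2$. In particular $a'\sim b$, and symmetrically $a'$ is complete to $W_3$. Thus $N(a')=W_2\cup W_3\cup Y_1$, and uniqueness follows from primality.

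If $Y_2\ne\emptyset$, the same argument shows that $c$ has exactly one neighbour $b^*$ in $W_2$. Then $c$ has no neighbour outside the triangle $a^*b^*c$, so this triangle is strong.

Now let $Y_2=Y_3=\emptyset$. By Theorem~\ref{GG}, $F[W_2\cup W_3]$ has a bisimplicial edge $uv$, with $u\in W_2$ and $v\in W_3$. No vertex $a'\in W_1\setminus\{a^*\}$ is adjacent to both $u$ and $v$. Indeed, (F2) applied to $a'uv$ would give $b\sim v$ and $c\sim u$, and hence $b\sim c$.

Suppose $I$ blocks $a^*uv$, and take $p,q\in I$ with $p\sim u$ and $q\sim v$. Both lie in $W\setminus\{a^*\}$. Since $uv$ is bisimplicial, one of them lies in $W_1$, and by symmetry we may assume $p\in W_1$. Then $p\not\sim v$. If $q\in W_1$, then also $q\not\sim u$, contrary to Lemma~\ref{frames}(b). So $q\in W_2$. By Lemma~\ref{frames}(b), $qv$ lies in a triangle of $F[W]$, and $p$ has no neighbour in it. This contradicts (F2). Hence $a^*uv$ is strong.
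\end{proof}

\section{Proof of Theorem~\ref{fork}}

Let $(G,Z)$ be a counterexample with $|V(G)|$ minimum. Every proper induced subgraph $G'$ of $G$ has a strong stable set containing $Z\cap V(G')$.

The usual substitution argument shows that $G$ is prime. Suppose $M$ is a module with $1<|M|<|V(G)|$. Choose $m\in M$, in $Z$ if possible. Let $S_1$ and $S_2$ be strong stable sets of $G_1=G-(M\setminus\{m\})$ and $G_2=G[M]$, each containing the vertices of $Z$ in its graph. Put $S=(S_1\setminus\{m\})\cup S_2$ if $m\in S_1$, and $S=S_1$ otherwise. Then $S$ is stable and contains $Z$. Let $K$ be a maximal clique of $G$. If $K$ misses $M$, it is a maximal clique of $G_1$. Otherwise $(K\setminus M)\cup\{m\}$ and $K\cap M$ are maximal cliques of $G_1$ and $G_2$. In both cases $S$ meets $K$, a contradiction.

By Theorem~\ref{CD}, $G$ contains a claw. From now on adjacency refers to $F=\overline G$. This graph is prime and has a non-dominating triangle. Since $G$ is innocent, $F$ has no long hole and no odd antihole, so $F$ is perfect. Thus Lemmas~\ref{structure}--\ref{notrans} apply. No strong clique of $F$ contains $Z$.

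For a solitary clique $Q=\{w_1,\dots,w_k\}$ we use the same notation as for frames: $Y_i=N(w_i)\setminus Q$, and a transversal is a stable set $\{y_1,\dots,y_k\}$ with $y_i\in Y_i$. The sets $Y_i$ are disjoint, and if $Q$ is not strong then it has a transversal. Since $F$ has no long hole, for $i\neq j$,
\begin{equation}\tag{$**$}\label{path}
\text{no induced $Y_i$--$Y_j$ path of length at least two has its interior disjoint from $Q\cup Y_i\cup Y_j$.}
\end{equation}

\subsection*{The case $Z=\emptyset$}

Here $F$ has no strong clique, but each of its proper induced subgraphs has one.

\medskip\noindent\textbf{Step 1: every frame has exactly three vertices.}
Suppose $W$ is a frame with $|W|>3$. By (F3), $F[W]$ is a proper induced subgraph, so it has a strong clique. The two parts of Lemma~\ref{notrans} therefore imply that $W$ has a transversal.

Choose a triangle $T=\{w_1,w_2,w_3\}$ with $w_i\in W_i$, and let $K$ be a strong clique of $F'=F-(W\setminus T)$. The transversal blocks $T$ in $F'$, so $K\ne T$. Since $T$ is solitary in $F'$ and $K$ is maximal, $|K\cap T|\le1$. Let $I$ be a minimal stable set blocking $K$ in $F$. Then $I$ meets $W$, and every vertex of $I$ has a neighbour in $K$.

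Suppose $K\cap T=\emptyset$. If $I$ met two classes $W_i$ and $W_j$, then $K$ would meet $Y_i$ and $Y_j$. By Lemma~\ref{frames}(a), $W_i$ would be complete to $W_j$, which is impossible as $I$ is stable. So $I\cap W\subseteq W_i$ for some $i$. Then $(I\setminus W)\cup\{w_i\}$ blocks $K$ in $F'$, a contradiction.

We may therefore assume $K\cap T=\{w_1\}$, so that $K\setminus\{w_1\}$ is a nonempty subset of $Y_1$. If $W_1=\{w_1\}$, then $I\cap W\subseteq W_2\cup W_3$ is anticomplete to $K\setminus\{w_1\}$. Choose $j$ with $I\cap W_j\neq\emptyset$. Then $(I\setminus W)\cup\{w_j\}$ blocks $K$ in $F'$, again a contradiction.

So $W_1$ has two vertices $a,a'$. By primality some vertex $v$ is adjacent to exactly one of them, and $v\in W_2\cup W_3$ by (F3). If $yy'$ were an edge in $Y_1$, then $v$ would violate \eqref{flip} for the triangles $ayy'$ and $a'yy'$. Thus $Y_1$ is stable, and $K=\{w_1,y\}$ for some $y\in Y_1$.

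If $y$ has a neighbour $x\notin W$, then $x$ is nonadjacent to $w_j$ for some $j\in\{2,3\}$, and $\{x,w_j\}$ blocks $K$ in $F'$. Hence $N(y)=W_1$. By Lemma~\ref{frames}(c), some $w\in W_1$ satisfies $N(w)\subseteq N(w')$ for all $w'\in W_1$. Then $N(y)$ is complete to $N(w)$, so $\{y,w\}$ is a strong clique of $F$. This contradiction completes Step~1.

\medskip\noindent\textbf{Step 2: $F$ has no diamond.}
Call a triangle \emph{bad} if it lies in no solitary clique. By Lemma~\ref{structure} and Step~1, every bad triangle is dominating. In particular $F$ has a solitary clique $Q=\{w_1,\dots,w_k\}$. It has a transversal $\{y_1,\dots,y_k\}$.

Let $T$ be a bad triangle, so $|T\cap Q|\le1$. If $T=\{w_1,u,u'\}$, then $u,u'\in Y_1$. Since $T$ is dominating, both $y_2$ and $y_3$ have a neighbour in $\{u,u'\}$, contrary to \eqref{path}. By symmetry, $T\cap Q=\emptyset$. Every $w_i$ has a neighbour in $T$. Therefore $k=3$, and $T$ has one vertex in each of $Y_1,Y_2,Y_3$.

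Suppose triangles $tpq$ and $t'pq$ differ by a flip. Both are bad, and so is every triangle sharing an edge with one of them. We may assume $t,t'\in Y_1$. By primality, and by symmetry between $t$ and $t'$, some vertex $v$ is adjacent to $t$ and not to $t'$. As $t'pq$ is dominating, we may assume $v\sim p$ and $p\in Y_2$. The triangle $tpv$ is bad, so $v\in Y_3$. The path $t',p,v$ now contradicts \eqref{path}. This completes Step~2.

\medskip
The paraglider contains a diamond, so Step~2 shows that $G$ is $(P_2+P_3)$-free. By Theorem~\ref{p2p3}, $G$ has a strong stable set, a contradiction.

\subsection*{The case $Z\ne\emptyset$}

For $z\in Z$ put $M_z=V(F)\setminus N[z]$. The hypotheses on $Z$ have the following consequences in $F$.
\begin{enumerate}
\item[(Z1)] $M_z$ is stable, since it is the neighbourhood of $z$ in $G$.
\item[(Z2)] If $n,n'$ are nonadjacent neighbours of $z$, then one of $N(n)\cap M_z$ and $N(n')\cap M_z$ contains the other. Otherwise there are $m,m'\in M_z$ such that $m,n,z,n',m'$ is an induced path of $F$. In $G$ these vertices form a clown with hat $z$.
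\item[(Z3)] $Z$ is a clique, and no induced $P_4$ has both middle vertices in $Z$. Otherwise $G$ has an induced path of length one or three between two vertices of $Z$.
\end{enumerate}
By Lemma~\ref{structure}, $F$ has a solitary clique or a frame. A vertex outside such a set is anticomplete to one of its edges. So by (Z1) the set contains $Z$.

\medskip
Suppose first that $Q=\{w_1,\dots,w_k\}$ is a solitary clique. As $Z\subseteq Q$, it is not strong, so it has a transversal $\{y_1,\dots,y_k\}$. By (Z3), $|Z|=1$, say $Z=\{z\}$ with $z=w_1$. Then $M_z=V(F)\setminus(Q\cup Y_1)$.

Let $y\in Y_1$. Applying (Z2) to $y,w_2$ and to $y,w_3$ shows that $N(y)\cap M_z$ is comparable under inclusion with each of the disjoint nonempty sets $Y_2$ and $Y_3$. So it is empty or contains both. In the latter case the path $y_2,y,y_3$ contradicts \eqref{path}. Hence $Y_1$ is anticomplete to $M_z$, and so $Y_1$ is a module. Thus $Y_1=\{y_1\}$ and $N(y_1)=\{z\}$. Now $\{y_1,z\}$ is a strong clique containing $Z$, a contradiction.

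\medskip
Suppose next that $W$ is a frame. By (F3) and connectivity, there is an edge $xy$ where $x$ is anticomplete to $W$ and $y$ lies in some $Y_i$, say $Y_1$. By (Z1), every vertex of $Z$ is adjacent to $y$. So the clique $Z$ lies in the stable set $W_1$, and $Z=\{z\}$ for some $z$.

Take a triangle $zbc$ with $b\in W_2$ and $c\in W_3$. The vertex $x\in M_z$ is adjacent to $y$ but not to $b$ or $c$. By (Z2),
\[
(N(b)\cup N(c))\cap M_z\subseteq N(y).
\]
A vertex of $(W_2\cup W_3)\cap M_z$ would be adjacent to $b$ or $c$ by (F2), and hence to $y$, which is impossible. So $z$ is complete to $W_2\cup W_3$. The inclusion also shows that $y$ is complete to $Y_2\cup Y_3$. Nonadjacent vertices $y_2\in Y_2$ and $y_3\in Y_3$ would thus give the long hole $y,y_2,b,c,y_3$. Therefore $W$ has no transversal.

By minimality, $F[W]$ has a strong clique $T$ containing $z$, and $T$ is not strong in $F$. By Lemma~\ref{notrans}(a), for some $i$ with $Y_i\neq\emptyset$, the vertex of $T$ in $W_i$ lies in a rainbow triple. Since $z$ is complete to $W_2\cup W_3$, we have $i\ne1$. But then $y$ has a neighbour in $Y_i$, so $W_1$ is complete to $W_i$ by Lemma~\ref{frames}(a). Thus there is no rainbow triple, a contradiction. This proves Theorem~\ref{fork}. \qed

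\section{Proof of Theorem~\ref{dich}}\label{sec:dich}

Theorems~\ref{fork}, \ref{p2p3} and~\ref{Hay} show that (ii) implies (i). For the converse we use three innocent graphs with no strong stable set.

The first two belong to a known family, Graph~IV in~\cite{CDS}. For $k\in\{4,6\}$, let $T_k$ be obtained from a triangle by joining each two of its vertices by a new path of length $k-1$. The edges of the triangle are clique cutsets, so all holes of $T_k$ have length $k$. Also $T_k$ has only one triangle. Every graph excluded in the definition of innocence, other than an odd hole, has at least two triangles. So $T_k$ is innocent. A strong stable set of $T_k$ would contain exactly one end of each edge of the three paths. As the paths are odd, it would contain exactly one end of each edge of the triangle, which is impossible.

The third graph, $R$, has ten vertices. Start with a clique $A=\{1,2,3,4\}$. For each pair $\{i,j\}\subseteq A$, add a vertex $v_{ij}=v_{ji}$ whose set of neighbours in $A$ is $A\setminus\{i,j\}$. Make each of
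\[
B=\{v_{12},v_{23},v_{34}\},\qquad C=\{v_{24},v_{14},v_{13}\}
\]
a triangle, and add no edges between $B$ and $C$. Each $i\in A$ has exactly three non-neighbours, namely the $v_{ij}$ with $j\ne i$. Also $v_{ij}$ is the only common non-neighbour of $i$ and $j$.

The \emph{net} is a triangle with one pendant vertex at each of its vertices. The \emph{cricket} is a triangle with two pendant vertices at one of its vertices.

\begin{lemma}\label{R}
The graph $R$ is innocent and has no strong stable set. It contains none of $4P_1$, $P_1+P_4$, $P_1+2P_2$, the net and the cricket.
\end{lemma}

\begin{proof}
A strong stable set $S$ contains a vertex $i$ of the maximal clique $A$. For each $j\ne i$, the set $\{v_{ij}\}\cup(A\setminus\{i,j\})$ is a maximal clique, so $v_{ij}\in S$. Two of these three vertices lie in the same one of $B$ and $C$, a contradiction.

Holes, long antiholes and prisms have no clique cutset. So any of them in $R$ lies in $A\cup B$ or in $A\cup C$. Each of these two sets induces the complement of $P_7$. Hence $R$ has no long antihole, and every hole consists of two vertices of $A$ together with two vertices of $B$ or two of $C$. A prism whose holes all have length four is an antihole of length six, so $R$ has no prism. Two disjoint holes together contain $A$, so their union induces a graph of minimum degree at least three. In a handcuff or an eye mask, the two defining holes contain vertices of degree two. Thus $R$ is innocent.

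The cliques $A,B,C$ cover $R$. So $R$ has no $4P_1$, and every stable set of size three has one vertex in each of them.

In a $P_1+P_4$ or a $P_1+2P_2$, the isolated vertex has four non-neighbours, so it is some $v_{ij}$. Its non-neighbours in $R$ are $i$, $j$ and the three vertices of one of $B,C$. As the other four vertices of the subgraph contain no triangle, they are $i$, $j$ and two adjacent vertices $u,u'$. They span at most three edges, including $ij$ and $uu'$. So $u$ or $u'$ is a second common non-neighbour of $i$ and $j$, a contradiction.

In a net, the three pendant vertices lie in different cliques among $A,B,C$. Each vertex of the triangle is nonadjacent to two of them, so it lies in the same clique as its own pendant vertex. The triangle therefore meets both $B$ and $C$, which is impossible.

In a cricket, the vertex $k$ of degree four has neighbours in both $B$ and $C$, so $k\in A$. Each of the other two vertices of the triangle forms a stable set with the two pendant vertices. So these two triangle vertices lie in one of $A,B,C$, and the pendant vertices lie one in each of the other two. The triangle vertices are not in $A$, because they have two common non-neighbours. Hence one pendant vertex is some $i\in A$, and all three non-neighbours of $i$ lie in the cricket. One of them is $v_{ik}$, which is not adjacent to $k$, a contradiction.
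\end{proof}

Now let $H$ satisfy (i). Then each of $T_4$, $T_6$ and $R$ contains $H$. Comparing $T_4$ with $T_6$ shows that $H$ has no hole.

Suppose $H$ has a triangle. In $T_4$, each vertex outside the triangle has exactly one neighbour in it, and two adjacent such vertices form a hole with two vertices of the triangle. So $H$ is a triangle with some pendant vertices. By Lemma~\ref{R} it contains no cricket and no net, so it is an induced subgraph of the bull.

Otherwise $H$ is a forest. By Lemma~\ref{R} it has no stable set of size four, so it has at most six vertices. If it has six, then it has a perfect matching by K\H{o}nig's theorem. Deleting the neighbour of a leaf then leaves $P_1+P_4$ or $P_1+2P_2$, contrary to Lemma~\ref{R}. If it has five vertices, then it has a matching of size two, so it is one of
\[
P_1+2P_2,\quad P_1+P_4,\quad P_2+P_3,\quad P_5,\quad\text{the fork}.
\]
Lemma~\ref{R} excludes the first two. Finally, every forest with at most four vertices, other than $4P_1$, is an induced subgraph of the fork or of $P_5$. This proves (ii), and hence Theorem~\ref{dich}. \qed

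\begin{thebibliography}{99}

\bibitem{BD} C.~Berge and P.~Duchet, Strongly perfect graphs, \emph{Ann. Discrete Math.} 21 (1984), 57--61.

\bibitem{BGM} A.~Brandst\"adt, V.~Giakoumakis and F.~Maffray, Clique separator decomposition of hole-free and diamond-free graphs and algorithmic consequences, \emph{Discrete Appl. Math.} 160 (2012), 471--478.

\bibitem{CD} M.~Chudnovsky and C.~Dibek, Strongly perfect claw-free graphs -- a short proof, arXiv:1912.05645.

\bibitem{CDS} M.~Chudnovsky, C.~Dibek and P.~Seymour, New examples of minimal non-strongly-perfect graphs, arXiv:2003.01846.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas, The strong perfect graph theorem, \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{Ch} V.~Chv\'atal, Perfectly ordered graphs, \emph{Ann. Discrete Math.} 21 (1984), 63--65.

\bibitem{FMP} C.~M.~H.~de Figueiredo, F.~Maffray and O.~Porto, On the structure of bull-free perfect graphs, \emph{Graphs Combin.} 13 (1997), 31--55; and part 2: the weakly chordal case, \emph{Graphs Combin.} 17 (2001), 435--456.

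\bibitem{GG} M.~C.~Golumbic and C.~F.~Goss, Perfect elimination and chordal bipartite graphs, \emph{J. Graph Theory} 2 (1978), 155--163.

\bibitem{H1} R.~B.~Hayward, Meyniel weakly triangulated graphs I: co-perfect orderability, \emph{Discrete Appl. Math.} 73 (1997), 199--210.

\bibitem{H2} R.~B.~Hayward, Bull-free weakly chordal perfectly orderable graphs, \emph{Graphs Combin.} 17 (2001), 479--500.

\bibitem{LSWWZ} F.~Liu, S.~Sun, Y.~Wang, Q.~Wu and J.~Zeng, Every fork-free graph is perfectly weight divisible, arXiv:2608.13519.

\bibitem{LM} V.~V.~Lozin and M.~Milani\v c, A polynomial algorithm to find an independent set of maximum weight in a fork-free graph, \emph{J. Discrete Algorithms} 6 (2008), 595--604.

\bibitem{R} G.~Ravindra, Research problems, \emph{Discrete Math.} 80 (1990), 105--107.

\bibitem{S} A.~Sassano, Chair-free Berge graphs are perfect, \emph{Graphs Combin.} 13 (1997), 369--395.

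\bibitem{W} H.-Y.~Wang, Which claw-free graphs are strongly perfect?, \emph{Discrete Math.} 306 (2006), 2602--2629.

\end{thebibliography}
\end{document}
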